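\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rest}{{\restriction}}

\title[Spaces of countable spread can be small]{A short proof that spaces of countable spread can be small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dow and Juh\'asz that, relative to a weakly compact cardinal, $2^{<\cc}=\cc$ is consistent with the following statement.

\smallskip

$(*)$ If $k:[\cc]^2\to 2$ has no $0$-homogeneous set of size $\cc$, then there is $S\in[\cc]^{\cc}$ each of whose countable subsets is joined in color $1$ to a single ordinal above it.

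\smallskip

Under these two assumptions a space $X$ of countable spread satisfies $|X|\le\cc$ if it is Hausdorff, and has exactly $\cc$ open sets if it is moreover infinite and regular. Our argument also shows that this topological conclusion is consistent relative to ZFC alone, which answers a question of Dow and Juh\'asz.
\end{abstract}

\maketitle

\section{Introduction}

A space $X$ has countable spread if all its discrete subspaces are countable. Such a space has at most $2^{\cc}$ points if it is Hausdorff, by Hajnal and Juh\'asz \cite{HJ}. If it is regular, then $2^{\cc}$ also bounds the number $o(X)$ of its open sets. Juh\'asz and Shelah \cite{JS} showed that both bounds can consistently be attained, while Todor\v cevi\'c \cite{T83} showed that the first can consistently be lowered to $\cc$.

Dow and Juh\'asz \cite{DJ} lowered both bounds to $\cc$ in one model. Their main theorem is that the pseudo-product of weakly compact many Cohen posets forces $2^{<\cc}=\cc$ and $(*)$. They attach a condition to each pair of ordinals and make the isomorphism types of triples of these conditions constant on a large set. They then derive five structural properties of the supports and use them to split every condition into four parts.

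We prove the same theorem, for the same poset, without homogenizing and without analyzing supports. We look only at the conditions attached to the pairs $\{\alpha,\kappa\}$ in an elementary extension of $V_\kappa$. These form a one-parameter family, so the ordinary $\Delta$-system lemma makes $\kappa$ of them agree with each other. For countably many of them at a time, this agreement reflects below $\kappa$, and that is all $(*)$ needs. The argument is in Section~4. In Section~5 we repeat it with an elementary submodel in place of the elementary extension. This gives the topological conclusion with $\cc=\omega_3$ and no large cardinal, and so answers \cite[Problem 2.7]{DJ}.

The choice of the poset, the way $S$ is read off the generic filter, and the final union of countably many conditions come from \cite{DJ}. Reflecting the conditions attached to one top point is a device from Todor\v cevi\'c's construction of double $\Delta$-systems; see \cite{T86} and the account by Uhrik \cite[Section 2]{U}, which also contains the idea of our Claim~\ref{c1}. Our observation is that this device suffices by itself, so that no double $\Delta$-system has to be built. A forerunner of Section~5 is Baumgartner's theorem \cite{B} that $\omega_2\to(\omega_2,\omega:\omega_2)^2$ holds after adding $\omega_2$ Silver reals side by side to a model of CH.

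Sections 2 and 3 contain known arguments and are included to keep the paper self-contained. Spaces are infinite and Hausdorff, and cardinal functions are denoted as in \cite{J}.

\section{From the partition relation to small spaces}

Given a coloring $k$ of pairs of ordinals, we write $k(\alpha,\beta)$ for $k(\{\alpha,\beta\})$ when $\alpha<\beta$. We say that $\beta$ \emph{covers} $A$ if $A\subset\beta$ and $k(\alpha,\beta)=1$ for all $\alpha\in A$.

\begin{definition}
Each of the following is asserted for all $k:[\cc]^2\to2$ that have no $0$-homogeneous set of size $\cc$.
\begin{itemize}
\item[$(*)$] There is $S\in[\cc]^{\cc}$ such that every countable subset of $S$ is covered by some $\beta<\cc$.
\item[$(*)^-$] There are $\delta\le\cc$ of uncountable cofinality and a cofinal $S\subset\delta$ such that every countable subset of $S$ is covered by some $\beta<\delta$.
\end{itemize}
\end{definition}

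Taking $\delta=\cc$ shows that $(*)$ implies $(*)^-$. Given $\delta$ and $S$ as in $(*)^-$, choose recursively for $\eta<\omega_1$ an $\alpha_\eta\in S$ above all earlier $\beta_\xi$, and then a $\beta_\eta<\delta$ covering $\{\alpha_\xi:\xi\le\eta\}$. Then
\begin{equation}\label{half}
\alpha_\xi<\beta_\xi<\alpha_\eta\ \text{ for }\xi<\eta,
\qquad k(\alpha_\xi,\beta_\eta)=1\ \text{ for }\xi\le\eta .
\end{equation}
In the notation of \cite{DJ}, this shows that $(*)^-$ implies $\cc\to(\cc,(\omega_1;\omega_1))$. The rest of this section follows \cite[Section 2]{DJ}.

\begin{proposition}\label{sep}
Assume $(*)^-$. For $\alpha<\cc$ let $U_\alpha$ be an open neighborhood of a point $x_\alpha$ in a space $X$, and suppose that one of the following holds:
\begin{itemize}
\item[(L)] $x_\alpha\notin\overline{U_\beta}$ for all $\alpha<\beta<\cc$;
\item[(R)] $x_\beta\notin\overline{U_\alpha}$ for all $\alpha<\beta<\cc$.
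\end{itemize}
Then $X$ has an uncountable discrete subspace.
\end{proposition}

\begin{proof}
The points $x_\alpha$ are distinct. Put $k(\alpha,\beta)=1$ iff $x_\alpha\in U_\beta$ or $x_\beta\in U_\alpha$. A $0$-homogeneous set indexes a discrete subspace, so we may assume that we have sequences as in \eqref{half}.

Under (L) we have $x_{\beta_\eta}\in U_{\alpha_\xi}$ for $\xi\le\eta$. Hence the open set $U_{\beta_\xi}\setminus\overline{U_{\alpha_{\xi+1}}}$ contains $x_{\beta_\eta}$ exactly when $\eta=\xi$.

Under (R) we have $x_{\alpha_\xi}\in U_{\beta_\eta}$ for $\xi\le\eta$. Hence the open set $U_{\alpha_{\xi+1}}\setminus\overline{U_{\beta_\xi}}$ contains $x_{\alpha_\eta}$ exactly when $\eta=\xi+1$.
\end{proof}

\begin{theorem}\label{top}
Assume $2^{<\cc}=\cc$ and $(*)^-$, and let $X$ have countable spread. Then $|X|\le\cc$. If $X$ is regular, then $o(X)=\cc$.
\end{theorem}

\begin{proof}
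Fix $x\in X$ and give each $y\ne x$ an open neighborhood whose closure misses $x$. Fewer than $\cc$ of these closures have union $X\setminus\{x\}$, since otherwise a recursion produces a sequence satisfying (R). So $\psi(x,X)<\cc$, and $X$ is the union of the sets $X_\mu=\{x:\psi(x,X)\le\mu\}$ for the infinite cardinals $\mu<\cc$. The Hajnal--Juh\'asz inequality $|Z|\le2^{s(Z)\cdot\psi(Z)}$ for $T_1$ spaces (see \cite{HJ,J}) gives $|X_\mu|\le2^\mu=\cc$. Thus $|X|\le\cc$.

Let $X$ be regular. If a closed set $C$ had no dense subset of size less than $\cc$, we could pick $x_\beta\in C\setminus\overline{\{x_\alpha:\alpha<\beta\}}$ for all $\beta<\cc$, and regularity would supply neighborhoods satisfying (L). Hence $o(X)\le\cc^{<\cc}=\cc$. Finally, $o(X)\ge\cc$ because $X$ has infinitely many pairwise disjoint nonempty open sets.
\end{proof}

\section{On the poset}

We use the pseudo-product of Fuchino, Shelah and Soukup \cite{FSS}.

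\begin{definition}
A condition in $P_\kappa$ is a function from a countable subset of $\kappa$ into $2^{<\omega}$. We put $q\le p$ if $\dom(q)\supset\dom(p)$ and $q(\xi)\supset p(\xi)$ for all $\xi\in\dom(p)$, with $q(\xi)=p(\xi)$ for all but finitely many of these $\xi$.
\end{definition}

Note that $q\supset p$ implies $q\le p$. Also, if $p,q\in P_\kappa$ and $p\cup q$ is a function, then $p\cup q$ is the greatest lower bound of $p$ and $q$.

\begin{lemma}\label{delta}
Let $\lambda$ be a regular cardinal with $\mu^\omega<\lambda$ for all $\mu<\lambda$. If $q_i$, for $i<\lambda$, are countable functions into $2^{<\omega}$, then $\bigcup_{i\in T}q_i$ is a function for some $T\in[\lambda]^\lambda$.
\end{lemma}

\begin{proof}
By the $\Delta$-system lemma \cite[II.1.6]{Ku}, the domains of $\lambda$ many $q_i$ form a $\Delta$-system. There are at most $\cc<\lambda$ possible restrictions to its root.
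\end{proof}

The next lemma is essentially in \cite[Section 2]{FSS}, where properness (in the form of Axiom A) is credited to Miyamoto.

\begin{lemma}\label{basic}
$P_\kappa$ is $\cc^+$-cc and proper. If $\kappa=\kappa^{<\kappa}>\cc$, then $P_\kappa$ forces $2^{<\cc}=\cc=\kappa$.
\end{lemma}

\begin{proof}
The chain condition follows from Lemma~\ref{delta} with $\lambda=\cc^+$. If $\kappa=\kappa^{<\kappa}>\cc$, it implies that $\kappa$ stays regular and that each $\mu<\kappa$ has at most $\kappa$ nice names for subsets. The coordinates add $\kappa$ distinct reals, and the last assertion follows.

For properness, let $M\prec H(\theta)$ be countable, with $\theta$ large and $P_\kappa\in M$, and let $p\in P_\kappa\cap M$. Let $q$ be the union of a chain $p=t_0\subset t_1\subset\cdots$ in $P_\kappa\cap M$ meeting every cofinal subset of $(P_\kappa,\subset)$ that belongs to $M$. Given a dense $D\in M$ and $s\le q$ in $D$, it suffices to find a member of $D\cap M$ contained in $s$.

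Let $e$ be the restriction of $s$ to $\{\xi\in\dom(q):s(\xi)\ne q(\xi)\}$. It is a finite subset of $M$, so $e\in M$. Write $t^e=e\cup t\rest(\kappa\setminus\dom(e))$. The set
\[
\{t\in P_\kappa: t^e\in D,\text{ or no condition }u\supset t\text{ has }u^e\in D\}
\]
is $\subset$-cofinal and lies in $M$, so it contains some $t_n$. The condition $u=q\cup s\rest(\kappa\setminus\dom(q))$ satisfies $u\supset t_n$ and $u^e=s\in D$. Therefore $t_n^e\in D\cap M$, and $t_n^e\subset s$.
\end{proof}

\section{On the consistency of $(*)$}

We use weak compactness through Keisler's extension property \cite[Theorem 4.5]{Ka}: \emph{if $\kappa$ is weakly compact, then $\kappa$ is inaccessible, and for each $F\subset V_\kappa$ the structure $(V_\kappa,\in,F)$ has an elementary extension $(N,\in,F^*)$ with $N$ transitive and $\kappa\in N$.}

\begin{theorem}[Dow and Juh\'asz]\label{main}
If $\kappa$ is weakly compact, then $P_\kappa$ forces $2^{<\cc}=\cc=\kappa$ and $(*)$. Hence it forces $\cc\to(\cc,(\omega_1;\omega_1))$ and the conclusions of Theorem~\ref{top}.
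\end{theorem}

\begin{proof}
Lemma~\ref{basic} gives the cardinal arithmetic. Let $p$ force that $\dot k:[\kappa]^2\to2$ has no $0$-homogeneous set of size $\kappa$. It suffices to find an extension of $p$ forcing that there is a set $S$ as in $(*)$.

For $\alpha<\beta<\kappa$ let $F(\alpha,\beta)$ be an extension of $p$ that forces $\dot k(\alpha,\beta)=1$, if there is one. Otherwise $F(\alpha,\beta)$ is undefined, and $p$ forces $\dot k(\alpha,\beta)=0$. Take $(N,\in,F^*)$ as above. For a formula $\varphi$ in the language $\{\in,F\}$ with parameters from $V_\kappa$,
\begin{equation}\label{refl}
\text{if $N\models\varphi(\kappa)$, then $V_\kappa\models\varphi(\beta)$ for cofinally many $\beta<\kappa$.}
\end{equation}
Indeed, for each $\gamma<\kappa$ the statement $\exists\beta>\gamma\ \varphi(\beta)$ passes from $N$ to $V_\kappa$.

\begin{claim}\label{c1}
$F^*(\alpha,\kappa)$ is defined for cofinally many $\alpha<\kappa$.
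\end{claim}

\begin{proof}
If not, then by \eqref{refl} there is $\gamma<\kappa$ for which
\[
Z_\gamma=\{\beta\in[\gamma,\kappa):F(\alpha,\beta)\text{ is undefined for all }\alpha\in[\gamma,\beta)\}
\]
has size $\kappa$. But $p$ forces that $Z_\gamma$ is $0$-homogeneous.
\end{proof}

By elementarity and transitivity, each value of $F^*$ is a countable function into $2^{<\omega}$ that satisfies the definition of $\le p$. So Claim~\ref{c1} and Lemma~\ref{delta} give $T\in[\kappa]^\kappa$ such that the $F^*(\alpha,\kappa)$, for $\alpha\in T$, are defined and their union is a function. For $\alpha\in T$ put
\[
p_\alpha=F^*(\alpha,\kappa)\rest\kappa .
\]
Then $p_\alpha\in P_\kappa$ and $p_\alpha\le p$. Let $\dot S$ name the set $S=\{\alpha\in T:p_\alpha\in G\}$, where $G$ is the generic filter.

\begin{claim}\label{c2}
Some extension of $p$ forces that $\dot S$ is cofinal in $\kappa$.
\end{claim}

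\begin{proof}
Otherwise the chain condition gives $\gamma<\kappa$ with $p\Vdash\dot S\subset\gamma$. But for $\alpha\in T\setminus\gamma$ the condition $p_\alpha\le p$ forces $\alpha\in\dot S$.
\end{proof}

\begin{claim}\label{c3}
For every countable $A\subset T$ in $V$, the condition $p$ forces that some $\beta<\kappa$ covers $A\cap\dot S$.
\end{claim}

\begin{proof}
Using the parameter $\langle p_\alpha:\alpha\in A\rangle\in V_\kappa$, let $\varphi_A(\beta)$ say:
\begin{quote}
$A\subset\beta$, the functions $F(\alpha,\beta)$ for $\alpha\in A$ are defined, any two of them agree on their common domain, and $F(\alpha,\beta)\rest\beta=p_\alpha$ for all $\alpha\in A$.
\end{quote}
Then $N\models\varphi_A(\kappa)$. Given $s\le p$, use \eqref{refl} to find $\beta<\kappa$ with $\varphi_A(\beta)$ and $\dom(s)\subset\beta$. Now
\begin{equation}\label{r}
r=\bigcup_{\alpha\in A}F(\alpha,\beta)\rest[\beta,\kappa)
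\end{equation}
is a condition whose domain misses $\dom(s)$, so $s\cup r\le s$. If $s\cup r\in G$ and $\alpha\in A\cap S$, then $F(\alpha,\beta)\subset p_\alpha\cup r\in G$, and hence $k(\alpha,\beta)=1$. Thus $s\cup r$ forces that $\beta$ covers $A\cap\dot S$.
\end{proof}

By properness, each countable subset of $S$ in $V[G]$ is contained in a set $A$ as in Claim~\ref{c3}. So the condition given by Claim~\ref{c2} forces that $\dot S$ is as required in $(*)$.
\end{proof}

\section{What if there is no large cardinal?}

Dow and Juh\'asz remark that $2^{<\cc}=\cc$ together with $(*)$ has large cardinal strength. Theorem~\ref{top}, however, needs only $(*)^-$. For this we may use an ordinal $\delta<\kappa$ as the top point.

\begin{theorem}\label{zfc}
Assume GCH. Then $P_{\omega_3}$ forces $2^{<\cc}=\cc=\omega_3$ and $(*)^-$.
\end{theorem}

\begin{proof}
Put $\kappa=\omega_3$. By Lemma~\ref{basic}, $P_\kappa$ is proper and $\omega_2$-cc, so it preserves cardinals and cofinalities, and it forces $2^{<\cc}=\cc=\kappa$. Let $p$, $\dot k$, $F$ and $Z_\gamma$ be as in the proof of Theorem~\ref{main}.

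For a large $\theta$, take $M\prec H(\theta)$ of size $\omega_2$, closed under $\omega_1$-sequences, with $\omega_2\cup\{\kappa,p,F\}\subset M$. Then $\delta=M\cap\kappa$ is an ordinal below $\kappa$ of cofinality $\omega_2$. By elementarity, if $Z\in M$ and $\delta\in Z\subset\kappa$, then $Z$ is cofinal in $\kappa$ and $Z\cap\delta$ is cofinal in $\delta$. This replaces \eqref{refl} in the three claims, as follows.

For $\gamma<\delta$ the set $Z_\gamma$ belongs to $M$. It is bounded in $\kappa$, since $p$ forces it to be $0$-homogeneous, so $\delta\notin Z_\gamma$. Thus $F(\alpha,\delta)$ is defined for cofinally many $\alpha<\delta$. Apply Lemma~\ref{delta}, with $\lambda=\omega_2$, to a cofinal set of such $\alpha$ of order type $\omega_2$. We get a cofinal $T\subset\delta$ for which $\bigcup_{\alpha\in T}F(\alpha,\delta)$ is a function. For $\alpha\in T$ put $p_\alpha=F(\alpha,\delta)\rest\delta$. Then $p_\alpha\in M$ by the closure of $M$, and $p_\alpha\le p$ because $\dom(p)\subset\delta$.

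Let $\dot S$ name $\{\alpha\in T:p_\alpha\in G\}$. If $p$ forced $\dot S$ to be bounded in $\delta$, then the $\omega_2$-cc and $\cf(\delta)=\omega_2$ would give $\gamma<\delta$ with $p\Vdash\dot S\subset\gamma$. Any $p_\alpha$ with $\alpha\in T\setminus\gamma$ refutes this. So some $p'\le p$ forces that $\dot S$ is cofinal in $\delta$.

Finally, let $A\subset T$ be countable and let $s\le p$. Since $\langle p_\alpha:\alpha\in A\rangle\in M$, the set $\{\beta<\kappa:\varphi_A(\beta)\}$ belongs to $M$, and it contains $\delta$. So there is $\beta<\delta$ with $\varphi_A(\beta)$ and $\dom(s)\cap\delta\subset\beta$. The condition $r$ defined by \eqref{r} is a countable element of $M$. Its domain therefore lies in $[\beta,\delta)$ and misses $\dom(s)$. As in Claim~\ref{c3}, $s\cup r$ forces that $\beta$ covers $A\cap\dot S$. By properness, $p'$ forces that $\delta$ and $\dot S$ are as required in $(*)^-$.
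\end{proof}

Theorems~\ref{top} and~\ref{zfc} answer both questions of \cite[Problem 2.7]{DJ} in the negative.

\begin{corollary}
If ZFC is consistent, then it is consistent that every Hausdorff space of countable spread has at most $\cc$ points and every infinite regular space of countable spread has exactly $\cc$ open sets. In particular, no large cardinal is needed for the consistency of all regular hereditarily Lindel\"of spaces having weight at most $\cc$.
\end{corollary}

\end{document}
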